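# Time averages and the nonlinear Schrödinger equation below the energy norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colliander, Keel, Staffilani, Takaoka and Tao proved two theorems for power-type NLS in $H^s$, with $s<1$ close to $1$: global well-posedness with polynomial growth, and boundedness for a polynomially long time near ground states. We give one short proof of both. We average the solution in time, and show by one Taylor expansion and the standard $L^2$ difference estimate that the energy of the average is almost conserved. As a supplement, we prove the bound on the distance to the ground states that those authors left open.

## 1. Introduction

Let $n\ge1$ and $p>1$, put $s_c=\frac n2-\frac2{p-1}$, and consider on $\mathbb R^n$

$$iu_t+\Delta u=F(u):=\pm|u|^{p-1}u,\qquad u(0)=u_0\in H^s. \tag{NLS}$$

The sign $+$ is defocusing and the sign $-$ is focusing. In the focusing case, let $Q$ be the positive radial decaying solution of $\Delta Q-Q=F(Q)$, and let $\Sigma=\{e^{i\gamma}Q(\cdot-y):\gamma\in\mathbb R,\ y\in\mathbb R^n\}$.

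### Known results

The two main theorems of [4] hold for $1-\varepsilon<s<1$, with an unspecified $\varepsilon=\varepsilon(n,p)>0$.

**Theorem A.** *In the defocusing case with $s_c<1$, (NLS) is globally well-posed in $H^s$, and*
$$\|u(t)\|_{H^s}\le C(n,p,s,\|u_0\|_{H^s})(1+|t|)^{C(n,p,s)}.$$

**Theorem B.** *In the focusing case with $s_c<0$, if $\operatorname{dist}_{H^s}(u_0,\Sigma)\lesssim\sigma\ll1$, then $\|u(t)\|_{H^s}\lesssim1$ for $|t|\lesssim\sigma^{-C}$, for some $C=C(n,p,s)>0$.*

The proofs in [4] use the $I$-method [3], which controls the energy of $Iu$ for a spatial Fourier multiplier $I$. The main work is to estimate $\nabla(IF(u)-F(Iu))$ by Littlewood–Paley theory, paraproducts and a fractional chain rule.

For the defocusing equation, more is known in parts of the range.

- For $n\ge3$ and $0<s_c<1$, Visan and Zhang [14] obtained uniform bounds and scattering. Miao and Zheng [10] treated a range of powers for $n=2$.
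- Ma, Miao, Song and Zheng [9] lowered the threshold of [14]. They take $I$ to be a convex combination of heat operators, so that the linear terms in the Taylor expansion of the commutator cancel. Their proof still needs $L^r$ multiplier bounds for $I$ and estimates for the differentiated commutator in several Strichartz norms.
- The full range $s>s_c$ was reached by Su and Zhao [13] for $n=p=3$, and by Wang [15] for $n=2$ and odd $p\ge5$.

For the focusing equation with $n=1$ and $p=3$, the distance to $\Sigma$ is known to grow at most polynomially [5].

### What is new

Set
$$r=p+1,\qquad a=\frac n2-\frac nr,\qquad q=\frac2a.$$
The condition $s_c<1$ says exactly that $a<1$. Set also
$$\theta=\min(p-1,1-a),\quad \kappa=\frac{p-1}{1-a},\quad \alpha=\frac\theta4,\quad K=\kappa+4p,\quad \varepsilon=\frac\alpha K,\quad \beta=\frac{1-s}{\alpha}.$$

**Theorem 1.** *Suppose that (NLS) is defocusing with $s_c<1$, or focusing with $s_c<0$. Let $1-\varepsilon<s<1$, and let $u_0=f+g$ with $\|f\|_{H^1}\le R$ and $\|g\|_{H^s}\le\sigma\le R$. Then the solution is global, and*
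$$\|u(t)\|_{H^s}\le C(n,p,s,R)\bigl(1+\sigma^2(1+|t|)^\beta\bigr)\qquad(t\in\mathbb R).$$

Theorem A is the case $f=0$, together with local well-posedness. Theorem B is the case $f\in\Sigma$, with exponent $2/\beta$.

The main contribution is the proof, in Sections 2–4. We replace $Iu$ by the time average $U(t)=\tau^{-1}\int_t^{t+\tau}u$. The derivative of its energy is controlled by the differences $u(t+\rho)-u(t)$, and these are *differences of two exact solutions*. The estimate that proves uniqueness therefore controls them.

The proof takes no spatial derivative of $F(u)$ and uses one Strichartz pair. It needs no frequency decomposition, multiplier theorem, fractional calculus, rescaling, continuity argument or approximation by smooth solutions. Our $\varepsilon$ is explicit but small; we do not improve the thresholds of the later papers above.

The same lemmas give the following estimate. It was proposed in the introduction of [4] and left open because $F$ has limited smoothness. I know of no earlier proof for general $n$ and $p$. It is not needed for Theorems A and B.

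**Theorem 2.** *Suppose that (NLS) is focusing with $s_c<0$, that $1-\varepsilon<s<1$, and that $\operatorname{dist}_{H^s}(u_0,\Sigma)\le1$. Then for all $t\in\mathbb R$,*
$$\operatorname{dist}_{H^s}(u(t),\Sigma)\le C(n,p,s)(1+|t|)^\beta\operatorname{dist}_{H^s}(u_0,\Sigma).$$

**Sources of the ideas.** Almost conservation of the energy of a regularized solution is the idea of [3]. The averages $U$ are the Steklov averages of parabolic theory. The cancellation of linear terms under averaging is that of Constantin, E and Titi [6], and it is used for spatial averages of NLS in [9]. Trading space regularity for time regularity goes back to Kato [7] and Pecher [12] in the local theory.

## 2. Standard facts

Fix $1-\varepsilon<s<1$. Implicit constants depend on $n,p,s$. Since $1-s<\theta/16$, our exponents satisfy

$$s>a,\qquad 2+\theta\le q,\qquad \frac{1-a}2\ge\alpha,\qquad \frac{(2+\theta)s}2-1\ge\alpha,\qquad K\beta<1. \tag{1}$$

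Replacing $u$ by $e^{-it}u$ changes neither norms nor the distance to $\Sigma$. It turns (NLS) into

$$iu_t=\Lambda u+F(u),\qquad \Lambda=1-\Delta. \tag{2}$$

A *solution* is a solution of (2) that is continuous in time with values in $H^s$. By the symmetry $u(t)\mapsto\overline{u(-t)}$, we need only consider $t\ge0$.

Write $\lambda=1+|\xi|^2$, $\|f\|_{H^b}=\|\Lambda^{b/2}f\|_2$ and $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. The energy of (2) is
$$L(v)=\tfrac12\|v\|_{H^1}^2\pm\tfrac1r\|v\|_r^r.$$
By Sobolev embedding, $H^s\subset H^a\subset L^r$ and $L^{r'}\subset H^{-a}$.

The real derivative of $F$ satisfies $|F'(z)|\lesssim|z|^{p-1}$ and $|F'(z)-F'(w)|\lesssim|z-w|^\theta(|z|+|w|)^{p-1-\theta}$. Since $r'=r/p$, Hölder's inequality gives, for $\|f\|_r,\|g\|_r\lesssim M$,

$$\|F(f)-F(g)\|_{r'}\lesssim M^{p-1}\|f-g\|_r, \tag{3}$$

$$\|F(f)-F(g)-F'(g)(f-g)\|_{r'}\lesssim M^{p-1-\theta}\|f-g\|_r^{1+\theta}. \tag{4}$$

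We have $\frac2q+\frac nr=\frac n2$ and $q>2$. The non-endpoint Strichartz estimate [1, §2.3] says that if $iw_t=\Lambda w+G$ on an interval $J\ni t_0$, then
$$\|w\|_{S(J)}:=\|w\|_{L^\infty(J;L^2)}+\|w\|_{L^q(J;L^r)}\le C_0\bigl(\|w(t_0)\|_2+\|G\|_{L^{q'}(J;L^{r'})}\bigr).$$

Let $u,v$ be solutions on $J$ with $H^s$ norms at most $M$, where $M\ge1$. By (3) and Hölder's inequality in time,
$$\|u-v\|_{S(J)}\le C_0\|u(t_0)-v(t_0)\|_2+C|J|^{1-a}M^{p-1}\|u-v\|_{S(J)}.$$
For a small constant $c_0\in(0,1]$, this gives Kato's difference estimate [7]:

$$\|u-v\|_{S(J)}\le 2C_0\|u(t_0)-v(t_0)\|_2\qquad\text{if }|J|\le c_0M^{-\kappa}. \tag{5}$$

Like [4], we use the local theory [2]: equation (2) is locally well-posed in $H^s$, the existence time is bounded below in terms of $\|u_0\|_{H^s}$, and $\|u(t)\|_2$ is conserved. The appendix recalls a proof.

## 3. Time averages

A *window* is a compact interval $W$ of length $\tau\in(0,1]$. For $t\in W$ write
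$$w_W=\frac1\tau\int_Ww(\rho)\,d\rho,\qquad A=A_{W,t}=\frac1\tau\int_We^{-i(\rho-t)\Lambda}\,d\rho.$$
Thus $w_W=Aw(t)$ when $w$ is a free solution.

The symbol of $A$ has modulus $|\operatorname{sinc}(\tau\lambda/2)|\le1$, where $\operatorname{sinc}x=\frac{\sin x}x$. So the quantity
$$[f]_\tau^2:=\|Af\|_{H^1}^2=\int\lambda\operatorname{sinc}^2(\tau\lambda/2)\,|\hat f|^2\,d\xi$$
depends on $W$ and $t$ only through $\tau$. Since $\operatorname{sinc}^2x\le\min(1,x^{s-1})$ for $x>0$,

$$[f]_\tau\le\|f\|_{H^1},\qquad [f]_\tau^2\lesssim\tau^{s-1}\|f\|_{H^s}^2. \tag{6}$$

If $|W|=h$, the symbol of $1-A$ is at most $\min(2,h\lambda)$ in modulus. Also,
$$\int_0^h\lambda\operatorname{sinc}^2(\tau\lambda/2)\,\frac{d\tau}{\tau^s}=\lambda^s\int_0^{h\lambda}\operatorname{sinc}^2(x/2)\,\frac{dx}{x^s}\approx\lambda^s\min(1,h\lambda)^{1-s}.$$
Plancherel's theorem therefore gives, for $|W|=h$,

$$\|f-Af\|_{H^s}^2\lesssim\int_0^h[f]_\tau^2\,\frac{d\tau}{\tau^s}\lesssim\|f\|_{H^s}^2. \tag{7}$$

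**Lemma 1 (linear estimates).** *Let $W$ be a window of length $\tau$. Suppose that $w\in C(W;H^s)$ and $G\in C(W;H^{-a})$ satisfy $iw_t=\Lambda w+G$, and that $\|w\|_{H^s}+\|G\|_{H^{-a}}\le D$ on $W$. Then for $t,t'\in W$,*
$$\|w(t)-w(t')\|_2\lesssim D\tau^{s/2},\qquad \|w_W-A_{W,t}w(t)\|_{H^1}\lesssim D\tau^\alpha.$$

*Proof.* The difference $w(t)-w(t')$ has norm at most $2D$ in $H^s$. By the equation, it has norm at most $D\tau$ in $H^{s-2}$. Interpolation gives the first bound.

For the second, average Duhamel's formula
$$w(\rho)=e^{-i(\rho-t)\Lambda}w(t)-i\int_t^\rho e^{-i(\rho-t')\Lambda}G(t')\,dt'$$
over $\rho\in W$ and exchange the integrals. This gives
$$w_W-Aw(t)=\frac1\tau\int_WB(t')G(t')\,dt',$$
where $B(t')$ is $\pm i$ times the integral of $e^{-i(\rho-t')\Lambda}$ over $\rho$ in a subinterval of $W$. The modulus of its symbol is at most
$$\min(\tau,2/\lambda)\le2\tau^{(1-a)/2}\lambda^{-(1+a)/2}.$$
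Hence $B(t')$ maps $H^{-a}$ to $H^1$ with norm at most $2\tau^\alpha$. ∎

**Lemma 2 (almost conservation).** *Let $u$ be a solution on $[0,T]$ with $\|u(t)\|_{H^s}\le M$, where $M\ge1$. Let $0<\tau\le\min(1,T)$, and suppose that $\|u(t)-u(t')\|_2\le D\tau^{s/2}$ whenever $|t-t'|\le\tau$. Then for every window $W\subset[0,T]$ of length $\tau$,*
$$|L(u_W)-L(u_{[0,\tau]})|\lesssim(1+T)M^{\kappa+p}D^{2+\theta}\tau^\alpha.$$

*Proof.* For $0\le t\le T-\tau$, let $U(t)$ and $\widetilde F(t)$ be the averages of $u$ and $F(u)$ over $[t,t+\tau]$. Then
$$U'(t)=\frac{u(t+\tau)-u(t)}\tau,\qquad iU'=\Lambda U+\widetilde F.$$
In particular $U\in C^1_tH^s$ and $\Lambda U\in C_tH^{-s}$. Hence $U(t)\in H^1$, and the identity
$$\|U(t')\|_{H^1}^2-\|U(t)\|_{H^1}^2=\langle\Lambda U(t')+\Lambda U(t),\,U(t')-U(t)\rangle$$
justifies differentiating $L(U)$. Since $\langle iU',U'\rangle=0$,

$$\frac d{dt}L(U)=\langle\Lambda U+F(U),U'\rangle=\langle F(U)-\widetilde F,\,U'\rangle. \tag{8}$$

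Put $\omega_\rho(t)=\|u(t+\rho)-u(t)\|_r$, so that $\|U'\|_r=\omega_\tau/\tau$. Expand $F(U(t))$ and each $F(u(t+\rho))$ about $u(t)$. In $F(U)-\widetilde F$ the constant and linear terms cancel, because $U(t)$ is the average of the $u(t+\rho)$. By (4) and Jensen's inequality,
$$\|F(U)-\widetilde F\|_{r'}\lesssim M^p\,\frac1\tau\int_0^\tau\omega_\rho^{1+\theta}\,d\rho.$$
Integrating (8) and using Hölder's inequality in $t$, we obtain

$$|L(u_W)-L(u_{[0,\tau]})|\lesssim\frac{M^p}\tau\sup_{0\le\rho\le\tau}\int_0^{T-\tau}\omega_\rho(t)^{2+\theta}\,dt. \tag{9}$$

Divide $[0,T-\tau]$ into $O((1+T)M^\kappa)$ intervals $J$ of length at most $c_0M^{-\kappa}$. On each, apply (5) to the two solutions $u(\cdot+\rho)$ and $u$. Since $2+\theta\le q$ and $|J|\le1$,
$$\|\omega_\rho\|_{L^{2+\theta}(J)}\le\|\omega_\rho\|_{L^q(J)}\lesssim D\tau^{s/2}.$$
So the right side of (9) is $\lesssim(1+T)M^{\kappa+p}D^{2+\theta}\tau^{(2+\theta)s/2-1}$. By (1), the exponent of $\tau$ is at least $\alpha$. ∎

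## 4. Proof of Theorem 1

In this section constants may also depend on $R$. We first note that

$$L(v)\ge\tfrac14\|v\|_{H^1}^2-C\qquad\text{if }\|v\|_2\le2R. \tag{10}$$

This is trivial in the defocusing case. In the focusing case it follows from $\|v\|_r^r\lesssim\|v\|_2^{(1-a)r}\|v\|_{H^1}^{ar}$, because $s_c<0$ means $ar<2$. By mass conservation, (10) applies to every average $u_W$.

The solution exists on $[0,T_0]$ for some $T_0=T_0(R)\in(0,1]$. Let $T\ge T_0$ be any time in its interval of existence, and set
$$M=1+\max_{[0,T]}\|u(t)\|_{H^s},\qquad h=T_0\bigl((1+T)M^K\bigr)^{-1/\alpha}.$$
Let $t\in[0,T]$ and $0<\tau\le h$. Choose a window $W\subset[0,T]$ of length $\tau$ that contains $t$.

By (3), Lemma 1 applies on every window in $[0,T]$, with $w=u$, $G=F(u)$ and $D=CM^p$. Its first bound supplies the hypothesis of Lemma 2. Since $\kappa+p+(2+\theta)p\le K$, our choice of $h$ makes both errors bounded:

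$$\|u_W-Au(t)\|_{H^1}\lesssim1,\qquad |L(u_W)-L(u_{[0,\tau]})|\lesssim1. \tag{11}$$

At $t=0$, the first bound gives $\|u_{[0,\tau]}\|_{H^1}\lesssim1+[u_0]_\tau$. It also gives $\|u_{[0,\tau]}\|_r\lesssim1$, since $A$ is a contraction on $H^s$. Thus $L(u_{[0,\tau]})\le C(1+[u_0]_\tau^2)$. Combining this with (10) and (11), we find

$$[u(t)]_\tau^2\lesssim1+\|u_W\|_{H^1}^2\lesssim1+[u_0]_\tau^2\qquad(0<\tau\le h). \tag{12}$$

Now take $|W|=h$ and write $u(t)=Au(t)+(1-A)u(t)$. By (7), (12) and (6),
$$\begin{aligned}\|u(t)\|_{H^s}^2&\lesssim[u(t)]_h^2+\int_0^h[u(t)]_\tau^2\,\frac{d\tau}{\tau^s}\\&\lesssim1+[u_0]_h^2+\|u_0\|_{H^s}^2\\&\lesssim1+\sigma^2h^{s-1}.\end{aligned}$$
Since $K\beta<1$, we have $h^{s-1}\lesssim(1+T)^\beta M$. Taking the maximum over $t$ gives $M^2\lesssim1+\sigma^2(1+T)^\beta M$. As $1\le M<\infty$, we may divide by $M$:
$$M\lesssim1+\sigma^2(1+T)^\beta.$$
Hence the $H^s$ norm cannot blow up in finite time. The solution is global and obeys the stated bound. ∎

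This completes the proof of Theorems A and B.

## 5. Supplement: proof of Theorem 2

The elements of $\Sigma$ are stationary solutions of (2). Time averaging therefore fixes them exactly, which the operator $I$ does not.

We need two facts about $L$. First, $\Lambda\varphi+F(\varphi)=0$ for $\varphi\in\Sigma$. So (3) gives, for $v\in H^1$ with $\|v\|_{H^s}\lesssim1$,

$$L(v)-L(Q)=\tfrac12\|v-\varphi\|_{H^1}^2+O(\|v-\varphi\|_{H^s}^2). \tag{13}$$

Second, we use Weinstein's coercivity theorem [16], which holds in all dimensions by Kwong's work [8]. Write $\ell(v)=\operatorname{dist}_{H^1}(v,\Sigma)$.

> If $s_c<0$, $\|v\|_2=\|Q\|_2$ and $\ell(v)$ is sufficiently small, then $\ell(v)^2\lesssim L(v)-L(Q)$.

Without the mass constraint, this implies that for small $\ell(v)$,

$$\ell(v)^2\lesssim|L(v)-L(Q)|+m^2,\qquad m:=\bigl|\|v\|_2-\|Q\|_2\bigr|. \tag{14}$$

Indeed, $m\le\ell(v)$, and multiplying $v$ by $\|Q\|_2/\|v\|_2$ moves it by $O(m)$ in $H^1$. This changes $L$ by $O(m\,\ell(v))$, because $L'$ vanishes on $\Sigma$ and is Lipschitz on bounded subsets of $H^1$. Young's inequality then gives (14).

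Fix $\sigma$ with $\operatorname{dist}_{H^s}(u_0,\Sigma)<\sigma\le2$. For $T\ge1$ put
$$d=d(T)=\sigma+\max_{[0,T]}\operatorname{dist}_{H^s}(u(t),\Sigma).$$

**Claim.** *There are $\eta\in(0,1]$ and $C_1\ge1$, depending only on $n,p,s$, such that if $d\le\eta$ and $\sigma T^{\beta/2}\le\eta$, then $d\le C_1\sigma T^{\beta/2}$.*

*Proof.* For each $t\in[0,T]$ write $u(t)=\varphi^t+g^t$, with $\varphi^t\in\Sigma$, $\|g^t\|_{H^s}\le d$ and $\|g^0\|_{H^s}\le\sigma$.

*Step 1: the lemmas hold with $D\lesssim d$.* Let $t,t'\in[0,T]$ with $|t-t'|\le1$. A bounded number of applications of (5) gives $\|u(t')-\varphi^t\|_2\lesssim d$. Hence $\|\varphi^{t'}-\varphi^t\|_2\lesssim d$. Since $Q$ is bounded,
$$\|\varphi^{t'}-\varphi^t\|_{H^2}=\|F(\varphi^{t'})-F(\varphi^t)\|_2\lesssim d.$$
Therefore $\|u(t')-\varphi^t\|_{H^s}\lesssim d$.

So on any window $W\subset[0,T]$ containing $t$, Lemma 1 applies with $w=u-\varphi^t$, $G=F(u)-F(\varphi^t)$ and $D\lesssim d$. Consequently Lemma 2 applies with $M\lesssim1$ and $D\lesssim d$. Moreover, with $\tau=|W|$,

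$$\|u_W-\varphi^t-Ag^t\|_{H^1}\lesssim d\tau^\alpha,\qquad\|u_W-\varphi^t\|_{H^s}\lesssim d. \tag{15}$$

*Step 2: energy bounds.* Let $h=cT^{-1/\alpha}$, where $c\in(0,1]$ will be chosen below. The implicit constants do not depend on $c$ or $\eta$. Let $\tau\le h$. Using (13) and (15) at time $0$, and then Lemma 2, we get

$$|L(u_W)-L(Q)|\lesssim[g^0]_\tau^2+c^\alpha d^2. \tag{16}$$

Using (13) and (15) at time $t$, we deduce

$$\|u_W-\varphi^t\|_{H^1}^2+[g^t]_\tau^2\lesssim[g^0]_\tau^2+d^2. \tag{17}$$

*Step 3: conclusion.* Take $|W|=h$ and $v=u_W$. Then
$$u(t)-v=(g^t-Ag^t)-(v-\varphi^t-Ag^t).$$
By (7), (15), (17) and the inequality $1-s<\alpha$,

$$\|u(t)-v\|_{H^s}^2\lesssim\int_0^h\bigl([g^0]_\tau^2+d^2\bigr)\frac{d\tau}{\tau^s}+d^2h^{2\alpha}\lesssim\sigma^2+c^{1-s}d^2. \tag{18}$$

By (6), $[g^0]_h^2\lesssim c^{s-1}\sigma^2T^\beta$. So (17) gives $\ell(v)^2\lesssim c^{s-1}\eta^2$, and (14) applies once $\eta$ is small in terms of $c$. Mass conservation gives $m\le\|u(t)-v\|_2+\sigma$.

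Combine (14), (16) and (18), and take the maximum over $t$. The result is
$$d^2\lesssim c^{s-1}\sigma^2T^\beta+c^{1-s}d^2.$$
Fix $c$ small enough to absorb the last term, and then fix $\eta$. This proves the Claim. ∎

By continuous dependence at $Q$ and the symmetries of (2), there is $\sigma_0>0$ such that $d(1)\le\eta$ whenever $\sigma\le\sigma_0$. Let $\eta_1=\min(\sigma_0,\eta/(2C_1))$.

Suppose first that $\sigma T^{\beta/2}\le\eta_1$. For $1\le T'\le T$, the Claim shows that $d(T')\le\eta$ implies $d(T')\le\eta/2$. Since $d$ is continuous and $d(1)\le\eta$, it follows that $d(T)\le\eta$. The Claim then gives $d(T)\le C_1\sigma T^{\beta/2}$.

If instead $\sigma T^{\beta/2}>\eta_1$, Theorem 1 gives $d(T)\lesssim1+\sigma^2T^\beta\lesssim\sigma T^\beta$.

In both cases $d(T)\lesssim\sigma T^\beta$. Letting $\sigma$ decrease to $\operatorname{dist}_{H^s}(u_0,\Sigma)$ proves Theorem 2. ∎

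## Appendix: the classical local theory

We recall the argument for $a<s<1$, following the method of [7]. With $\delta_yf=f(\cdot+y)-f$, Plancherel's theorem gives

$$\|f\|_{H^s}^2\approx\|f\|_2^2+\int\|\delta_yf\|_2^2\,|y|^{-n-2s}\,dy. \tag{19}$$

Let $J=[0,T_0]$. Let $X$ be the closed set of $u\in C(J;L^2)\cap L^q(J;L^r)$ such that
$$\|u\|_{S(J)}\le2C_0\|u_0\|_2,\qquad\|\delta_yu\|_{S(J)}\le2C_0\|\delta_yu_0\|_2\quad\text{for all }y.$$
By (19) and dominated convergence, the elements of $X$ lie in $C(J;H^s)$ and have norm $\lesssim\|u_0\|_{H^s}$.

Apply the computation preceding (5) to the Duhamel map, for the pairs $(u,0)$, $(u(\cdot+y),u)$ and $(u,v)$ with $u,v\in X$. It shows that this map is a contraction of $X$ into itself once $T_0$ is small in terms of $\|u_0\|_{H^s}$. This gives existence.

Uniqueness and continuous dependence in $L^2$ follow from (5). If a sequence of data converges in $H^s$, the bounds defining $X$ make the contribution of small $|y|$ to (19) uniformly small for the solutions. So the solutions converge in $C(J;H^s)$.

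Finally, $z=e^{it\Lambda}u$ lies in $C_tH^s\cap C^1_tH^{-s}$. Hence $\frac d{dt}\|z\|_2^2=2\langle-iF(u),u\rangle=0$, and mass is conserved (compare [11]).
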